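# A short proof of the Fraser–Kolossváry theorem on self-affine measures on sponges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser and Kolossváry bounded the Assouad and lower dimensions of separated self-affine measures on diagonal sponges. We give a short, self-contained proof of their theorem. Up to a bounded error, $-\log\nu(B(x,e^{-t}))$ is a continuous piecewise affine function of $t$, and all four bounds come from one formula for its slope. One further step gives the exact value of both dimensions in every $\mathbb R^d$, which answers a question of Fraser and Kolossváry.

## 1. Setting and results

### Setting

Let $\{f_i\}_{i\in\mathcal I}$ be finitely many distinct maps of the form
$$f_i(x)=\big(f_i^1(x_1),\dots,f_i^d(x_d)\big),$$
where $f_i^n$ is an affine map of $[0,1]$ into itself with slope $\lambda_n(i)\in(0,1)$. As in [FK], the coordinates are *distinguishable*: $\lambda_1,\dots,\lambda_d$ are distinct functions on $\mathcal I$. We assume $\#\mathcal I\ge2$, since otherwise all dimensions and bounds below are $0$.

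For a word $\mathbf i=i_1i_2\ldots\in\mathcal I^{\mathbb N}$ put $\pi\mathbf i=\lim_k f_{i_1}\circ\dots\circ f_{i_k}(0)$. Let $p$ be a strictly positive probability vector on $\mathcal I$ and let $\mu=p^{\mathbb N}$. The self-affine measure $\nu=\mu\circ\pi^{-1}$ has as its support the sponge $F=\pi(\mathcal I^{\mathbb N})$.

The Assouad dimension $\dim_{\mathrm A}\nu$ is the infimum of the $s\ge0$ for which there is $C>0$ with
$$\frac{\nu(B(x,R))}{\nu(B(x,r))}\le C\Big(\frac Rr\Big)^s\qquad\text{for all }x\in F,\ 0<r<R<\operatorname{diam}F.$$
The lower dimension $\dim_{\mathrm L}\nu$ is the supremum of the $s\ge0$ for which the reverse inequality holds with some $C>0$.

**Exponents.** For $D\subseteq\{1,\dots,d\}$ write $i\sim_Dj$ if $f_i^n=f_j^n$ for all $n\in D$, and put $p_D(i)=\sum_{j\sim_Di}p(j)$. In particular $p_\emptyset=1$. For a permutation $\sigma$ of the coordinates let $\sigma[n]=\{\sigma_1,\dots,\sigma_n\}$ and
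$$\alpha_n^\sigma(i)=\frac{\log\big(p_{\sigma[n]}(i)/p_{\sigma[n-1]}(i)\big)}{\log\lambda_{\sigma_n}(i)},$$
$$\overline S(p,\sigma)=\sum_{n=1}^d\max_{i\in\mathcal I}\alpha_n^\sigma(i),\qquad \underline S(p,\sigma)=\sum_{n=1}^d\min_{i\in\mathcal I}\alpha_n^\sigma(i).$$
In [FK] the extrema run over representatives of the $\sim_{\sigma[n]}$-classes. This gives the same numbers, because $\alpha_n^\sigma$ is constant on each class.

For $0\le n<d$, let $s_n^\sigma(i)$ be the solution $s$ of $\sum_j\lambda_{\sigma_{n+1}}(j)^s=1$, where $j$ runs over representatives of the $\sim_{\sigma[n+1]}$-classes inside the $\sim_{\sigma[n]}$-class of $i$. Note that $s_0^\sigma$ is constant. The *$\sigma$-ordered coordinate-wise natural measure* has weights
$$q^\sigma(i)=\prod_{n=1}^d\lambda_{\sigma_n}(i)^{s_{n-1}^\sigma(i)}.$$

**Orderings.** Say that $\sigma$ *sorts* $v\in\mathbb R^d$ if $v_{\sigma_1}\ge\dots\ge v_{\sigma_d}$, and *strictly sorts* $v$ if all these inequalities are strict.

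For $0<r<1$, let $L_n=L_n(\mathbf i,r)$ be the least $k$ with $\lambda_n(i_1)\cdots\lambda_n(i_k)\le r$. The *cube ordering* of $(\mathbf i,r)$ is the permutation that sorts $(L_1,\dots,L_d)$. Ties are broken in favour of the larger product $\lambda_n(i_1)\cdots\lambda_n(i_{L_n})$, and then of the smaller index $n$. Define:

- $\mathcal A$, the set of all cube orderings;
- $\mathcal B$, the set of permutations that strictly sort the side lengths of some cylinder $f_{i_1}\circ\dots\circ f_{i_k}([0,1]^d)$.

**Separation.** The *very strong separation of principal projections condition* (very strong SPPC) requires the following. If $D=\sigma[m]$ with $\sigma\in\mathcal A$, and $i\not\sim_Dj$, then $f_i([0,1]^d)$ and $f_j([0,1]^d)$ have disjoint projections to the coordinates in $D$. These projections are products of intervals, so this means that
$$f_i^n([0,1])\cap f_j^n([0,1])=\emptyset\quad\text{for some }n\in D.\tag{1}$$

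### The known theorem

**Theorem 1** (Fraser–Kolossváry [FK, Theorem 2.5]). *Under the very strong SPPC,*
$$\max_{\sigma\in\mathcal B}\overline S(p,\sigma)\le\dim_{\mathrm A}\nu\le\max_{\sigma\in\mathcal A}\overline S(p,\sigma),$$
$$\min_{\sigma\in\mathcal A}\underline S(p,\sigma)\le\dim_{\mathrm L}\nu\le\min_{\sigma\in\mathcal B}\underline S(p,\sigma).$$
*Moreover,*
$$\overline S(q^\sigma,\sigma)=s_0^\sigma+\sum_{n=1}^{d-1}\max_is_n^\sigma(i),\qquad \underline S(q^\sigma,\sigma)=s_0^\sigma+\sum_{n=1}^{d-1}\min_is_n^\sigma(i).$$

Earlier, Fraser and Howroyd [FH] found $\dim_{\mathrm A}\nu$ for Bedford–McMullen sponges, and Hare and Troscheit [HT] found $\dim_{\mathrm L}\nu$ for Bedford–McMullen carpets. To my knowledge, Theorem 1 is the best result known in this generality, and the proof in [FK, §§5–6] is the only one. That proof has two technical parts.

- The bounds involving $\mathcal A$ must handle changes of ordering between the scales $R$ and $r$. This takes an estimate for cubes with equal orderings, the construction of a common ordering for nearby scales, and a subdivision of $[r,R]$ into boundedly many ranges (Lemmas 5.3 and 5.5 and Proposition 5.4 there).
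- The bounds involving $\mathcal B$ use an iterate of the system, an explicit window for $r$ in terms of $R$, and a chain of product estimates showing that an implicitly defined word exists (Proposition 6.2 there).

### What is new

Section 2 proves Theorem 1 without either part. We use real stopping times in place of integer ones. A change of ordering then causes no error, so the number of changes is irrelevant, and the first part reduces to differentiating an integral. For the second part, we repeat every letter of a word many times, after which a bounded edit cannot change the ordering. Both dimensions are treated at once.

The same argument closes the gap between the bounds. Let $\mathcal C$ be the set of permutations that *strictly* sort $(L_1,\dots,L_d)$ for some $(\mathbf i,r)$.

**Theorem 2.** *We have $\mathcal B\subseteq\mathcal C\subseteq\mathcal A$, and $\mathcal C=\mathcal B$ if $d\le3$. Under the very strong SPPC,*
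$$\dim_{\mathrm A}\nu=\max_{\sigma\in\mathcal C}\overline S(p,\sigma),\qquad\dim_{\mathrm L}\nu=\min_{\sigma\in\mathcal C}\underline S(p,\sigma).$$

Question 2.6 of [FK] asks whether the two bounds for $\dim_{\mathrm A}\nu$ always agree and, if not, what the true value is. Theorem 2 gives the value, and Section 4 shows that either bound can be strict. Sections 3 and 4 are not needed for Theorem 1.

**Credit.** The real stopping times, the integral (4) and its ordered form are adapted from Das and Simmons [DS, §2.2], who use entropy versions of them to compute Hausdorff dimensions. The comparison of balls with approximate cubes follows Olsen [O] and [FK]. The idea of placing extremal letters just after the stopping positions, and the computation for $q^\sigma$, are as in [FK]. No result from these papers is assumed.

## 2. Proof of Theorem 1

Put $a_n(i)=-\log\lambda_n(i)$, and let $a_->0$ and $a_+$ be the least and greatest of these numbers. For a finite word $w$, let $a_n(w)$ be the sum of $a_n$ over its letters.

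Regard $\mathbf i$ as the step function $\mathbf i(u)=i_{\lceil u\rceil}$ on $(0,\infty)$. For $t>0$ define $\ell(t)=(\ell_1(t),\dots,\ell_d(t))$ by
$$\int_0^{\ell_n(t)}a_n(\mathbf i(u))\,du=t,\tag{2}$$
and put $\ell(t)=0$ for $t\le0$. We think of $\ell_1,\dots,\ell_d$ as *heads* moving along the word as the time $t$ increases. While head $n$ reads the letter $i$, its speed is $1/a_n(i)$. For $t>0$ we have $\lceil\ell_n(t)\rceil=L_n(\mathbf i,e^{-t})$.

To *stretch* $(\mathbf i,t)$ by an integer $M$, repeat each letter $M$ times and replace $t$ by $Mt$. This multiplies $\ell(t)$ by $M$. For large $M$, heads at distinct positions then have distinct ceilings, so the cube ordering of the stretched word at scale $e^{-Mt}$ sorts $\ell(t)$. Hence
$$\text{for every }\mathbf i\text{ and }t>0,\text{ some }\sigma\in\mathcal A\text{ sorts }\ell(t).\tag{3}$$

Let $D(u,t)=\{n:u<\ell_n(t)\}$ be the set of heads that have passed $u$, and define
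$$H(t)=-\int_0^\infty\log p_{D(u,t)}(\mathbf i(u))\,du.\tag{4}$$
The integrand vanishes beyond the leading head, and $H(t)=0$ for $t\le0$.

**Lemma 1.** *$H$ is continuous and piecewise affine. For all $t>0$ outside a locally finite set, and every $\sigma$ that sorts $\ell(t)$,*
$$H'(t)=\sum_{n=1}^d\alpha_n^\sigma\big(\mathbf i(\ell_{\sigma_n}(t))\big).\tag{5}$$

*Proof.* The heads are continuous and piecewise affine in $t$. So a locally finite set cuts $(0,\infty)$ into open intervals $J$ on which no head is at an integer and each difference $\ell_m-\ell_n$ has constant sign ($+$, $-$ or $0$).

If $\sigma$ sorts $\ell(t)$ for one $t\in J$, it does so for all $t\in\overline J$. For such $t$, each $D(u,t)$ has the form $\sigma[m]$. By telescoping,
$$-\log p_{\sigma[m]}(i)=\sum_{n\le m}\alpha_n^\sigma(i)\,a_{\sigma_n}(i).$$
Therefore
$$H(t)=\sum_{n=1}^d\int_0^{\ell_{\sigma_n}(t)}\alpha_n^\sigma(\mathbf i(u))\,a_{\sigma_n}(\mathbf i(u))\,du\qquad(t\in\overline J).$$
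This is affine on each $\overline J$, so $H$ is continuous. On differentiating, the speed of head $\sigma_n$ cancels the factor $a_{\sigma_n}$, which gives (5). ∎

By (3) and (5), for almost every $t>0$,
$$\min_{\sigma\in\mathcal A}\underline S(p,\sigma)\le H'(t)\le\max_{\sigma\in\mathcal A}\overline S(p,\sigma).\tag{6}$$
In particular $H$ is Lipschitz on $\mathbb R$, uniformly in $\mathbf i$.

**Lemma 2.** *Uniformly in $\mathbf i$ and $t\in\mathbb R$,*
$$-\log\nu\big(B(\pi\mathbf i,e^{-t})\big)=H(t)+O(1).$$

*Proof.* For $k\ge1$ put
$$D_k=D(k-1,t)=\{n:\lambda_n(i_1)\cdots\lambda_n(i_{k-1})>e^{-t}\},$$
and consider the approximate cube $Q_t=\{\mathbf j:j_k\sim_{D_k}i_k\text{ for all }k\}$. Then
$$-\log\mu(Q_t)=-\sum_k\log p_{D_k}(i_k).$$
The $k$th term equals the contribution of $(k-1,k)$ to (4), unless that interval contains one of the $d$ heads. Hence
$$\big|H(t)+\log\mu(Q_t)\big|\le d\log(1/\min p).\tag{7}$$

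If $\mathbf j\in Q_t$, then $f_{j_k}^n=f_{i_k}^n$ for all $k\le\lceil\ell_n(t)\rceil$. So $\pi\mathbf i$ and $\pi\mathbf j$ differ by at most $e^{-t}$ in each coordinate.

If $\mathbf j\notin Q_t$, take the first $k$ with $j_k\not\sim_{D_k}i_k$. By (3), $D_k=\sigma[m]$ for some $\sigma\in\mathcal A$ and some $m$. By (1), there is $n\in D_k$ for which $f_{i_k}^n([0,1])$ and $f_{j_k}^n([0,1])$ are disjoint. Their distance is then at least a constant $\delta\in(0,1)$ depending only on the system. Since $D_1\supseteq D_2\supseteq\cdots$, the first $k-1$ maps of the two words agree in coordinate $n$, and their composition has slope greater than $e^{-t}$ in that coordinate. So $|\pi\mathbf i-\pi\mathbf j|>\delta e^{-t}$.

With $c=\log(\sqrt d/\delta)$, these two facts give
$$\mu(Q_{t+c})\le\nu\big(B(\pi\mathbf i,e^{-t})\big)\le\mu(Q_{t-c}).$$
Now apply (7) and the Lipschitz bound for $H$. ∎

**The bounds involving $\mathcal A$.** By Lemma 2,
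$$\log\frac{\nu(B(\pi\mathbf i,R))}{\nu(B(\pi\mathbf i,r))}=\int_{-\log R}^{-\log r}H'(t)\,dt+O(1).\tag{8}$$
For $R<\operatorname{diam}F\le\sqrt d$, the negative part of the range of integration has bounded length. So (6) and (8) give
$$\dim_{\mathrm A}\nu\le\max_{\sigma\in\mathcal A}\overline S(p,\sigma),\qquad\dim_{\mathrm L}\nu\ge\min_{\sigma\in\mathcal A}\underline S(p,\sigma).$$

For the other two bounds, we make each head read a prescribed letter for a long time.

**Lemma 3.** *Suppose $\sigma$ strictly sorts $\ell(t)$ for some $\mathbf i$ and $t>0$. Then for all letters $z_1,\dots,z_d\in\mathcal I$,*
$$\dim_{\mathrm L}\nu\le\sum_{n=1}^d\alpha_n^\sigma(z_n)\le\dim_{\mathrm A}\nu.$$

*Proof.* Fix a large integer $K$. By (2), changing at most $dK$ letters moves each $\ell_n(t)$ by at most $dKa_+/a_-$, a bound independent of $(\mathbf i,t)$. After stretching, we may therefore assume that $e^{-t}<\operatorname{diam}F$ and that the inequalities
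$$\ell_{\sigma_n}(t)>\ell_{\sigma_{n+1}}(t)+K\qquad(1\le n<d)\tag{9}$$
hold and survive any change of at most $dK$ letters.

For $n=d,d-1,\dots,1$ in turn, compute $m_n=\lceil\ell_{\sigma_n}(t)\rceil$ for the current word, and overwrite positions $m_n+1,\dots,m_n+K$ with $z_n$. A head is unaffected by changes to its right. So, inductively, (9) gives $m_n\ge m_{n+1}+K$, and each step preserves its own head and all heads and blocks already treated.

Take the final word, and let $t+a_+<t'<t+Ka_-$. Between times $t$ and $t'$, each head advances by more than $1$ and less than $K$. Hence $m_n<\ell_{\sigma_n}(t')<m_n+K$ for every $n$. Thus $\sigma$ sorts $\ell(t')$, and head $\sigma_n$ reads $z_n$.

By (5), $H$ has slope $\sum_n\alpha_n^\sigma(z_n)$ on this interval of times. Its length $Ka_--a_+$ is arbitrarily large and the error in (8) is uniform, so both inequalities follow. ∎

**The bounds involving $\mathcal B$.** If $\sigma\in\mathcal B$, there is a finite word $w$ with $a_{\sigma_1}(w)<\dots<a_{\sigma_d}(w)$. For $\mathbf i=www\ldots$ we have $\ell_n(t)/t\to|w|/a_n(w)$, so $\sigma$ strictly sorts $\ell(t)$ for large $t$. Apply Lemma 3, first with each $z_n$ maximising $\alpha_n^\sigma$ and then with each $z_n$ minimising it. This gives
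$$\dim_{\mathrm A}\nu\ge\overline S(p,\sigma),\qquad\dim_{\mathrm L}\nu\le\underline S(p,\sigma).$$

**The natural measure.** For $p=q^\sigma$ we have
$$p_{\sigma[m]}(i)=\prod_{n\le m}\lambda_{\sigma_n}(i)^{s_{n-1}^\sigma(i)}\qquad(0\le m\le d).$$
For $m=d$ this is the definition, since the maps are distinct. To pass from $m$ to $m-1$, sum over the $\sim_{\sigma[m]}$-classes inside one $\sim_{\sigma[m-1]}$-class. The first $m-1$ factors are constant, and the last factors sum to $1$. It follows that $\alpha_n^\sigma=s_{n-1}^\sigma$, which gives the last assertion. Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

By stretching, $\mathcal C$ is exactly the set of permutations that strictly sort $\ell(t)$ for some $\mathbf i$ and $t>0$. We saw above that this set contains $\mathcal B$, and clearly $\mathcal C\subseteq\mathcal A$. Lemma 3 gives
$$\dim_{\mathrm A}\nu\ge\max_{\sigma\in\mathcal C}\overline S(p,\sigma),\qquad\dim_{\mathrm L}\nu\le\min_{\sigma\in\mathcal C}\underline S(p,\sigma).$$

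For the reverse inequalities it suffices, by (8), to prove (6) with $\mathcal C$ in place of $\mathcal A$. So let $t$ lie in one of the intervals $J$ from the proof of Lemma 1. We show that some $\sigma\in\mathcal C$ sorts $\ell(t)$.

The functions $a_1,\dots,a_d$ are distinct, and finitely many hyperplanes cannot cover $\mathbb N^{\mathcal I}$. So there is a finite word $w$ with $a_1(w),\dots,a_d(w)$ distinct. Stretch $\mathbf i$ by $M$ and put $w$ in front. For large $M$, head $n$ of the new word at time $Mt$ is at
$$|w|+M\ell_n\big(t-a_n(w)/M\big)=|w|+M\ell_n(t)-a_n(w)\,\ell_n'(t).$$
Heads that were distinct at time $t$ keep their order when $M$ is large. Heads that coincided at time $t$ coincide throughout $J$, so they have the same positive speed, and they are now distinct. The permutation that strictly sorts the new heads therefore lies in $\mathcal C$ and sorts $\ell(t)$. This proves both formulae.

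Finally, let $d=3$ and let $\sigma$ strictly sort $\ell(t)$. Put $T_n(u)=\int_0^ua_n(\mathbf i(v))\,dv$. At $u=\ell_{\sigma_2}(t)$,
$$T_{\sigma_1}(u)<t=T_{\sigma_2}(u)<T_{\sigma_3}(u).$$
The three values keep their order at a nearby rational $u$, which stretching turns into an integer. Hence $\sigma\in\mathcal B$. For $d=2$ omit the third term. The case $d=1$ is trivial. ∎

**Remark.** Membership of $\mathcal C$ is a finite linear feasibility problem (compare the constraints in [K, §2.2]). Namely, $\sigma\in\mathcal C$ if and only if there are vectors $y_1\ge\dots\ge y_{d-1}\ge0$ in $\mathbb R^{\mathcal I}$, ordered entrywise, with
$$\langle a_{\sigma_n},y_n\rangle<1<\langle a_{\sigma_{n+1}},y_n\rangle\qquad(1\le n<d).$$
If $\sigma$ strictly sorts $\ell(t)$, choose $u_n$ strictly between heads $\sigma_{n+1}$ and $\sigma_n$, and let $t\,y_n(i)$ be the length of $\{u\in(0,u_n):\mathbf i(u)=i\}$. Conversely, take $t$ large and a word that has, for each $n$, a prefix with exactly $\lfloor t\,y_n(i)\rfloor$ copies of each letter $i$. At time $t$, that prefix ends strictly between heads $\sigma_{n+1}$ and $\sigma_n$, with head $\sigma_n$ in front.

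## 4. Either bound for the Assouad dimension can be strict

In both examples $\mathcal I=\{X,Y,Z\}$, $p=(\frac14,\frac14,\frac12)$ and $\lambda_n(i)=2^{-\gamma_n(i)}$. The maps $f_X$ and $f_Y$ agree in the stated coordinates. Apart from this, the intervals $f_i^n([0,1])$ in each coordinate are chosen pairwise disjoint, which is possible because their total length is less than $1$. So the very strong SPPC holds.

**Example 1.** Let $d=4$ and
$$\gamma(X)=\gamma(Y)=(3,2,4,5),\qquad\gamma(Z)=(1,2,5,4),$$
with $f_X$ and $f_Y$ agreeing in coordinates $1$ and $2$. Heads $1,2$ are always ahead of heads $3,4$, so $\mathcal C\subseteq\{1234,1243,2134,2143\}$. For these four orderings,
$$\overline S(p,\sigma)=\frac1{\min_i\gamma_{\sigma_1}(i)}+\frac1{\gamma_{\sigma_3}(X)},$$
which equals $\frac54,\frac65,\frac34,\frac7{10}$ respectively.

Since $\gamma_2-\gamma_1=\gamma_3-\gamma_4$, we have $\mathcal B=\{1243,2134\}$. The word $XXZZZ\ldots$ at scale $2^{-10}$ has $(L_1,\dots,L_4)=(6,5,3,2)$, so $1234\in\mathcal C$. Thus
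$$\max_{\sigma\in\mathcal B}\overline S(p,\sigma)=\tfrac65<\tfrac54=\dim_{\mathrm A}\nu.$$

**Example 2.** Let $d=3$ and
$$\gamma(X)=\gamma(Y)=(5,4,6),\qquad\gamma(Z)=(3,4,2),$$
with $f_X$ and $f_Y$ agreeing in coordinate $1$. Since $2\gamma_1=\gamma_2+\gamma_3$, we have $\mathcal C=\mathcal B=\{213,312\}$, and both orderings give $\overline S=\frac12$.

A word beginning $XZ$ has $(L_1,L_2,L_3)=(2,2,2)$ at scale $2^{-8}$, with all three products equal. The tie-breaking rule therefore puts $123$ in $\mathcal A$. Thus
$$\dim_{\mathrm A}\nu=\tfrac12<\tfrac13+\tfrac14=\overline S(p,123)\le\max_{\sigma\in\mathcal A}\overline S(p,\sigma).$$

This example also shows that the identity $\mathcal A=\mathcal B$ for $d=3$, stated in [FK, Lemma 3.2], can fail because of ties. Theorem 1 does not depend on that identity. The dimension formulae in terms of $\mathcal B$ for $d\le3$ remain correct, by Theorem 2.

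## References

Statement and section numbers refer to the arXiv versions.

[DS] T. Das and D. Simmons, *The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result*, Invent. Math. 210 (2017), 85–134. arXiv:1604.08166.

[FH] J. M. Fraser and D. C. Howroyd, *On the upper regularity dimensions of measures*, Indiana Univ. Math. J. 69 (2020), 685–712. arXiv:1706.09340.

[FK] J. M. Fraser and I. Kolossváry, *The Assouad dimension of self-affine measures on sponges*, Ergodic Theory Dynam. Systems, doi:10.1017/etds.2022.64. arXiv:2203.11247.

[HT] K. E. Hare and S. Troscheit, *Lower Assouad dimension of measures and regularity*, arXiv:1812.05573.

[K] I. Kolossváry, *The $L^q$ spectrum of self-affine measures on sponges*, arXiv:2205.01043.

[O] L. Olsen, *Self-affine multifractal Sierpiński sponges in $\mathbb R^d$*, Pacific J. Math. 183 (1998), 143–199.
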